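# Bandit Convex Optimization: Small-Loss Bounds from Approximate Regret

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the regret of adversarial bandit convex optimization can be bounded by the loss of the best point instead of the number of rounds. For convex losses with values in $[0,1]$ on a convex body in $\mathbb R^d$, and one observed value per round, we obtain regret $\tilde O(d^{3/2}\sqrt{L^\star}+d^3)$, where $L^\star$ is the total loss of the best fixed point. The bound holds with high probability against adaptive adversaries. It needs no smoothness, no Lipschitz condition and no knowledge of $L^\star$. The best previous guarantee is the recent $\tilde O(d^{3/2}\sqrt T)$ bound of Bakhtiari et al. [BJLR26]. Ours is never larger, up to logarithmic factors, and is polylogarithmic in $T$ whenever $L^\star$ is. The algorithm is not computationally efficient.

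The proof establishes the Low Approximate Regret property of Foster et al. [FLL+16] for convex losses, using the multiplicative slack in that property as a budget for exploration. It also covers expert advice, shifting comparators and concave utilities, and gives fast convergence in smooth games with continuous actions.

## 1 Introduction

Consider a learner who picks a point $x_t$ from a convex body $\mathcal K\subset\mathbb R^d$ in each of $T$ rounds. The learner pays $f_t(x_t)$ for a convex loss $f_t$ chosen by an adversary, and sees only this value. This is *bandit convex optimization* [FKM05]. The regret is the learner's total loss minus $L^\star$, the total loss of the best fixed point in hindsight.

The worst-case regret has been studied extensively. A $\sqrt T$ rate was obtained in one dimension by [BDKP15] and in general by [BE16]. The dependence on $d$ was improved by [BLE17], and reduced to $d^{5/2}$ by [Lat20]. Very recently, [BJLR26] reached $\tilde O(d^{3/2}\sqrt T)$, the rate conjectured in [BLE17].

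These guarantees remain of order $\sqrt T$ even if some point has zero loss in every round. A *small-loss*, or *first-order*, bound replaces $T$ by $L^\star$. Such bounds are known for finitely many arms [AAGO06, FLL+16] and for linear losses [IHSY20]. They are also known for contextual bandits [ABL18], where they answered a question of [AKL+17], and for feedback graphs [LST18, ZZLM26]. For general convex losses the question has, to our knowledge, remained open with any polynomial dependence on $d$. Discretizing $\mathcal K$ does not help, because the finite-armed bounds are polynomial in the number of arms.

We answer the question, at no cost in the exponent of $d$:

- Regret $\tilde O(d^{3/2}\sqrt{L^\star}+d^3)$ is achievable for arbitrary bounded convex losses, without knowing $L^\star$.
- The bound holds with high probability against adaptive adversaries.
- With $N$ experts recommending points of $\mathcal K$, the regret is $\tilde O(d\sqrt{L^\star\log N}+d^2\log N)$.
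- The guarantee extends to comparators that change over time, and to concave utilities.
- In smooth games with convex costs, players who see only their own cost approach the price of anarchy bound, up to $\epsilon$, at rate $\tilde O(1/(\epsilon T))$.

Our starting point is the Low Approximate Regret property of [FLL+16]. It compares only a $(1-\epsilon)$ fraction of the learner's loss with $L^\star$, and in return asks for an additive error that barely grows with $T$. Foster et al. use this slack to absorb the variance term of a regret bound. We also use it to pay for exploration.

Suppose the learner's forecast of the next loss has minimum value $m$. The slack is then worth $\epsilon m$ in this round. A nonnegative loss can undercut the forecast's minimum by at most $m$, so it suffices to explore with distributions on which the forecast averages $O(m)$. Under such a distribution, the forecast variance of an observation is $O(m)$. The budget and the variance both scale with $m$, and $m$ cancels.

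In Section 3 we make this precise. Exploring a convex function at several scales is an idea of [BDKP15, BE16, Lat20]. At each scale we use the Gaussian variational approximation [OA09] of a Gibbs measure. Gaussian smoothing and its Hessian are central to [LG23, FHLM24, BJLR26], and extending the loss outside $\mathcal K$ to handle constraints follows [FHLM24]. Measuring information relative to the size of the loss is the approach of [BS20, FK21] for finitely many actions. We convert our one-round inequality into an algorithm by exploration by optimization [LG21], in the high-probability form of [FRSS22], and include a proof of that step.

In Section 4 we treat expert advice and shifting comparators, and in Section 5 smooth games.

## 2 Convex Bandits and Approximate Regret

Let $\mathcal K\subset\mathbb R^d$ be compact and convex with nonempty interior, and let $\mathcal C$ be the set of convex functions $\mathcal K\to[0,1]$. By John's theorem, after an affine change of coordinates we may assume $\mathbb B\subseteq\mathcal K\subseteq d\,\mathbb B$, where $\mathbb B$ is the closed Euclidean unit ball. The horizon $T\ge4$ is known, and we write $\iota=\log(dT)$. Constants in $O(\cdot)$ are universal, and $\tilde O(\cdot)$ also hides powers of $\log(dT/\delta)$.

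In round $t$ the adversary chooses $f_t\in\mathcal C$, knowing everything that happened in earlier rounds. The learner draws $x_t\in\mathcal K$ and observes a value $y_t\in[0,1]$ whose conditional mean is $f_t(x_t)$. Exact feedback $y_t=f_t(x_t)$ is a special case. We write
$$L=\sum_{t=1}^T f_t(x_t),\qquad L^\star=\inf_{z\in\mathcal K}\sum_{t=1}^Tf_t(z).$$

Some restriction on the noise is necessary. With unit Gaussian noise on $\mathcal K=[0,1]$, the losses $x/\sqrt T$ and $(1-x)/\sqrt T$ cannot be reliably distinguished. This forces regret $\Omega(\sqrt T)$ although $L^\star=0$.

**Approximate Regret.** We use the following high-probability version of the property from [FLL+16].

**Definition 1 (Low Approximate Regret).** An algorithm has *Low Approximate Regret* with parameters $(\epsilon,A,\delta)$ if, against every adversary, with probability at least $1-\delta$,
$$(1-\epsilon)\sum_{s\le t}f_s(x_s)\le\sum_{s\le t}f_s(z)+\frac A\epsilon\qquad\text{for all }t\le T,\ z\in\mathcal K.\tag{1}$$

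**Expert Advice.** It is convenient to analyze a more general protocol. There are $N$ experts with a prior $q_1$ of full support. Along with $f_t$, the adversary chooses recommendations $z_{t,1},\dots,z_{t,N}\in\mathcal K$, which the learner sees before playing.

Fixed points reduce to finitely many experts. Let $\mathcal N$ be a maximal $(1/T)$-separated subset of $\mathcal K$. Comparing volumes gives $|\mathcal N|\le(1+2dT)^d$. For each $z\in\mathcal K$, some $z'\in\mathcal N$ lies within distance $1/T$ of $(1-1/T)z$. Thus $z'=(1-1/T)z+v/T$ with $v\in\mathbb B\subseteq\mathcal K$, and convexity gives
$$f(z')\le f(z)+1/T\qquad\text{for all }f\in\mathcal C.\tag{2}$$
We call the first such $z'$, in a fixed order, the *rounding* of $z$.

**Binary Feedback.** The learner replaces $y_t$ by a random bit $b_t$ with mean $1/T+(1-2/T)y_t$. The conditional mean of $b_t$ is then $f_t^\circ(x_t)$, where $f_t^\circ=1/T+(1-2/T)f_t$. We have $|f_t^\circ-f_t|\le1/T$, and $f_t^\circ$ belongs to the set $\mathcal C^\circ$ of convex functions $\mathcal K\to[1/T,1-1/T]$.

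## 3 Learning Convex Losses with Bandit Feedback

We begin with a geometric fact. Given a forecast $g$, a single distribution of nearly minimal cost detects every convex function whose minimum is noticeably lower. The proof is in Appendix A.1.

**Lemma 1.** *Let $g\in\mathcal C$ and $0<\Delta\le1$. There is a distribution $\rho$ on the interior of $\mathcal K$ such that $\int g\,d\rho\le\inf g+\Delta$, and every $f\in\mathcal C$ with $\inf f\le\inf g-\Delta$ satisfies*
$$\int|f-g|\,d\rho\ge\frac{\Delta}{6144\,d\log(4d/\Delta)}.$$

The next proposition is where the multiplicative slack is spent. It bounds one round of approximate regret by the information gained in that round, with no additive error. From here on, $\epsilon\in[1/(2T),1/4]$ unless stated otherwise, and
$$\gamma=C\,d^2\iota^3/\epsilon$$
for a sufficiently large universal constant $C$.

**Proposition 2.** *For every $g\in\mathcal C^\circ$ there is a distribution $p$ on $\mathcal K$ such that, for all $f\in\mathcal C^\circ$,*
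$$(1-\epsilon)\int f\,dp-\inf f<\frac\gamma2\int\big(\sqrt f-\sqrt g\big)^2dp .$$

*Proof.* Let $m=\inf g\ge1/T$ and $J=\lceil\log_2(4/\epsilon)\rceil$. For $k=1,\dots,J$, put $\Delta_k=2^{-k}m$, let $\rho_k$ be given by Lemma 1 for $(g,\Delta_k)$, and set
$$w_k=\frac{\epsilon m}{8J\Delta_k}.$$
Since $2^J<8/\epsilon$, these weights sum to less than $2/J\le1$. Let $p$ give weight $w_k$ to $\rho_k$, and put the remaining mass on a point where $g\le(1+\epsilon/8)m$. Then $\int g\,dp\le(1+\epsilon/4)m$.

Fix $f$, and write $D=\int(\sqrt f-\sqrt g)^2dp$ and $a=m-\inf f$. By the AM–GM inequality,
$$f\le(1+\epsilon/2)\,g+(1+2/\epsilon)\big(\sqrt f-\sqrt g\big)^2 .$$
Hence $(1-\epsilon)\int f\,dp\le(1-\epsilon/2)\int g\,dp+2D/\epsilon$, and so
$$(1-\epsilon)\int f\,dp-\inf f<a-\frac{\epsilon m}4+\frac{2D}\epsilon .\tag{3}$$
If $a\le\epsilon m/4$, we are done.

Otherwise $\epsilon m/4<a<m$, because $f$ is positive. Hence $\Delta_k\le a<2\Delta_k$ for some $k\le J$. Let $\beta=6144\,d\log(64dT^2)$ and $\sigma=\Delta_k/\beta\le m$. Since $\Delta_k>\epsilon m/8$, Lemma 1 gives $\int|f-g|\,d\rho_k\ge\sigma$.

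Let $D_k=\int(\sqrt f-\sqrt g)^2d\rho_k$. We have
$$|f-g|\le(\sqrt f-\sqrt g)^2+2\sqrt g\,\big|\sqrt f-\sqrt g\big|\qquad\text{and}\qquad\int g\,d\rho_k\le2m.$$
Cauchy–Schwarz therefore gives $\sigma\le D_k+2\sqrt{2mD_k}$. As $\sigma\le m$, this forces $D_k\ge\sigma^2/(16m)$. Consequently
$$D\ge w_kD_k\ge\frac{\epsilon m}{8J\Delta_k}\cdot\frac{\Delta_k^2}{16m\beta^2}=\frac{\epsilon\Delta_k}{128J\beta^2}.$$
So $a\le256J\beta^2D/\epsilon$. Substituting in (3) completes the proof, since $J\beta^2=O(d^2\iota^3)$. ∎

**An Algorithm with Low Approximate Regret.** The learner keeps a weight vector $q$ on the experts. A *move* is a triple $\omega=(x,U^0,U^1)$, where $x\in\mathcal K$ and $U^0,U^1$ are probability vectors on $[N]$ of full support. It instructs the learner to play $x$, observe the bit $b$, and adopt the weights $U^b$. Given $q$ and recommendations $z_1,\dots,z_N$, define
$$\Psi(\omega;f,j)=(1-\epsilon)f(x)-f(z_j)+\gamma\left(f(x)\sqrt{\frac{q(j)}{U^1(j)}}+(1-f(x))\sqrt{\frac{q(j)}{U^0(j)}}-1\right).$$

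**Lemma 3.** *For every $q$ of full support and all $z_1,\dots,z_N\in\mathcal K$, there is a finitely supported distribution $P$ over moves such that $\mathbb E_{\omega\sim P}\Psi(\omega;f,j)\le0$ for all $f\in\mathcal C^\circ$ and $j\in[N]$.*

**Algorithm 1.** Start from the prior $q_1$. In round $t$:

1. Round the recommendations to $\mathcal N$.
2. Take $P_t$ from Lemma 3, applied to $q_t$ and the rounded recommendations.
3. Draw $(x_t,U^0,U^1)\sim P_t$ and play $x_t$.
4. Form the bit $b_t$ and set $q_{t+1}=U^{b_t}$.

Only finitely many inputs to step 2 can occur. Fixing one $P$ for each of them defines the algorithm, with no issue of measurability.

**Proposition 4.** *With probability at least $1-\delta$, Algorithm 1 satisfies, for all $t\le T$ and $j\in[N]$,*
$$(1-2\epsilon)\sum_{s\le t}f_s(x_s)\le\sum_{s\le t}f_s(z_{s,j})+2\gamma\log\frac2{\delta\,q_1(j)}+3 .$$

Lemma 3 and Proposition 4 are proved in Appendices A.2 and A.3.

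**Main Result for Bandit Convex Optimization.**

**Theorem 5.** *Let $\delta\in(0,1)$. There is $A=O\big(d^2\iota^3(d\iota+\log(1/\delta))\big)$ for which the following hold.*

1. *For each $\epsilon\in[1/T,1/2]$, some algorithm has Low Approximate Regret with parameters $(\epsilon,A,\delta)$.*
2. *A single algorithm, given only $\mathcal K$, $T$ and $\delta$, satisfies with probability at least $1-\delta$*
$$L-L^\star=O\big(\sqrt{AL^\star}+A\big).$$

The proof is in Appendix A.4.

**Corollary 6.** *Take $\delta=1/T$ in the second part of Theorem 5.*

1. *The expected regret is $O\big(d^{3/2}\iota^2\sqrt{\mathbb E L^\star}+d^3\iota^4\big)$.*
2. *If $f_t=f$ for all $t$, the average $\bar x$ of the played points satisfies*
$$\mathbb Ef(\bar x)-\inf f=\tilde O\Big(\sqrt{d^3\inf f/T}+d^3/T\Big).$$

Both statements follow from Jensen's inequality and the trivial bound $L-L^\star\le T$.

**Comparison with Bakhtiari et al. [BJLR26].** We have $L^\star\le T$ and $\min\{T,d^3\}\le d^{3/2}\sqrt T$. So in our feedback model Theorem 5 recovers their worst-case rate up to logarithms, and we do not claim that rate as new. The improvement is polynomial in $T$ whenever $L^\star\le T^{1-c}$ for a constant $c>0$ and $d$ is fixed. Figure 1 summarizes the known bounds.

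| | Losses | Regret, up to logarithms |
|---|---|---|
| [AAGO06, FLL+16] | $d$ arms | $\sqrt{dL^\star}+d$ |
| [IHSY20] | linear | $d\sqrt{L^\star}$ (leading term) |
| [Lat20] | convex | $d^{5/2}\sqrt T$ |
| [BJLR26] | convex | $d^{3/2}\sqrt T$ |
| Theorem 5 | convex | $d^{3/2}\sqrt{L^\star}+d^3$ |

*Figure 1: Small-loss and worst-case bounds under bandit feedback.*

Any improvement of the exponent $3/2$ in our leading term would also improve the worst-case rate. For that rate, [BJLR26] cite a lower bound of $\Omega(d^{4/3}\sqrt T)$ due to Rajaraman and Han. For adaptive adversaries, [HZ26] report a lower bound of $\Omega(d^{3/2}\sqrt T/\log d)$, credited there to mt0-svg. Our proofs use neither result.

Two questions remain. We do not know whether the additive $d^3$ is necessary when $L^\star=0$. Also, Lemma 3 is an existence statement, and we do not have a polynomial-time implementation.

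## 4 Expert Advice and Shifting Comparators

Proposition 4 separates the cost of exploring a convex function, $\tilde O(d^2)$, from the description length of the comparator. Other comparator classes therefore only require other priors.

**Proposition 7.** *With $N$ experts, let $L^\star=\min_j\sum_tf_t(z_{t,j})$. Some algorithm satisfies, with probability at least $1-\delta$,*
$$L-L^\star=O\big(\sqrt{AL^\star}+A\big),\qquad A=d^2\iota^3\log(NT/\delta).$$

*Proof.* Apply Proposition 4 with the uniform prior, and then Lemma 13 in Appendix A.4. ∎

**Proposition 8.** *For each $\epsilon\in[1/T,1/2]$, some algorithm satisfies the following with probability at least $1-\delta$. For every $S$ and every sequence $z_1,\dots,z_T\in\mathcal K$ that changes at most $S$ times,*
$$(1-\epsilon)L\le\sum_tf_t(z_t)+O\left(\frac{d^2\iota^3\big((1+S)\,d\iota+\log(1/\delta)\big)}\epsilon\right).$$

*Proof.* Take one expert for each sequence in $\mathcal N^T$, with the prior underlying the fixed-share method [HW98]. Under this prior the first point is uniform on $\mathcal N$. In each later round the point is kept with probability $1-1/T$, and otherwise redrawn uniformly.

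Rounding $z_1,\dots,z_T$ adds no changes and, by (2), adds at most $1$ to the loss. The rounded sequence has prior mass at least $e^{-1}(T|\mathcal N|)^{-(1+S)}$. Now apply Proposition 4 with parameter $\epsilon/2$. ∎

**Comparison to Previous Results.** Proposition 7 is the analogue, for convex action sets, of the first-order contextual bandit bound of [ABL18]. Applying a finite-action bound to a discretization would cost a factor exponential in $d$. Proposition 8 is the shifting form of Low Approximate Regret from [FLL+16]. It holds for all $S$ at once.

## 5 Smooth Games with Convex Costs

Suppose each of $n$ players has a convex body in $\mathbb R^d$ as an action set. Player $i$ has cost $c_i(s)\in[0,1]$, convex in her own action $s_i$. Let $C(s)=\sum_ic_i(s)$ and $\mathrm{OPT}=\inf_sC(s)$. The game is $(\lambda,\mu)$-*smooth* [Rou15] if
$$\sum_ic_i(s_i^\star,s_{-i})\le\lambda C(s^\star)+\mu C(s)\qquad\text{for all profiles }s,s^\star.$$

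**Proposition 9.** *Let $\epsilon\in[1/T,1/2]$ with $\epsilon<1-\mu$. Suppose each player observes only her own cost and runs the algorithm of Theorem 5(1) with parameters $(\epsilon,A,\delta/n)$. With probability at least $1-\delta$,*
$$\frac1T\sum_tC(s^t)\le\frac\lambda{1-\mu-\epsilon}\,\mathrm{OPT}+\frac{nA}{\epsilon(1-\mu-\epsilon)T}.$$

*Proof.* We follow the argument of [FLL+16]. Players randomize independently in each round, so $f_t=c_i(\cdot,s^t_{-i})$ is a valid adversary for player $i$. Summing (1) over the players with $z=s_i^\star$, and applying smoothness, gives
$$(1-\epsilon)\sum_tC(s^t)\le T\lambda C(s^\star)+\mu\sum_tC(s^t)+nA/\epsilon.$$
Rearrange and take the infimum over $s^\star$. ∎

The additive term is $\tilde O(nd^3/(\epsilon T))$. Worst-case regret bounds give only a term of order $1/\sqrt T$.

## A Supplementary Material for Section 3

### A.1 Proof of Lemma 1

**Overview.** We find coordinates in which the Gaussian smoothing of the forecast has zero gradient and Hessian $\tau I$ (Lemma 10). This Hessian is stable near the origin (Lemma 11). It follows that a convex function close to the forecast under the Gaussian cannot be much lower anywhere (Lemma 12). Finally we handle the constraint set.

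Let $Z\sim N(0,I_d)$, with density $\varphi$. For a Lipschitz function $G$, the smoothing $\bar G(y)=\mathbb EG(y+Z)$ is smooth. Gaussian integration by parts gives
$$\nabla\bar G(y)=\mathbb E\nabla G(y+Z)=\mathbb E[G(y+Z)Z],$$
$$\nabla^2\bar G(y)=\mathbb E[\nabla G(y+Z)Z^\top]=\mathbb E[G(y+Z)(ZZ^\top-I)].\tag{4}$$
Call $G$ *$\tau$-balanced* if $\nabla\bar G(0)=0$ and $\nabla^2\bar G(0)=\tau I$.

**Lemma 10.** *Let $G:\mathbb R^d\to\mathbb R$ be convex and Lipschitz, with $G(x)\ge|x|-c$ for some $c$. For each $\tau>0$ there are a vector $\mu$ and an invertible matrix $W$ such that $y\mapsto G(\mu+Wy)$ is $\tau$-balanced. Moreover, $\mathbb EG(\mu+WZ)\le\inf G+\tau d$.*

*Proof.* Minimize $\mathbb EG(\mu+WZ)-\tau\log\det W$ over all $\mu$ and all $W$ with $\det W>0$. By Jensen's inequality and the symmetry of $Z$,
$$\mathbb E|\mu+WZ|\ge\max\big\{|\mu|,\sqrt{2/\pi}\,\|W\|\big\}.\tag{5}$$
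Also $\det W\le\|W\|^d$, and $G$ is bounded below. So each sublevel set is bounded and has $\det W$ bounded away from zero, and the minimum is attained.

Let $G_0(y)=G(\mu+Wy)$ at a minimizer. Perturb to $(\mu+Wv,\,W(I+B))$ and differentiate at $v=0$, $B=0$. This gives $\mathbb E\nabla G_0(Z)=0$ and $\mathbb E[\nabla G_0(Z)Z^\top]=\tau I$. Finally, for every $y$, convexity gives
$$\mathbb EG_0(Z)-G_0(y)\le\mathbb E\langle\nabla G_0(Z),Z-y\rangle=\tau d.\qquad∎$$

**Lemma 11.** *Let $G$ be convex, $\Lambda$-Lipschitz and $\tau$-balanced. If $\ell\ge4$ and $\ell^2\ge2\log(\Lambda/\tau)$, then*
$$\tfrac\tau4I\preceq\nabla^2\bar G(y)\preceq e\tau I\qquad\text{whenever }|y|\le1/\ell.$$

*Proof.* Fix unit vectors $u,v$, and let $M(t)=e^{t^2/2}\,v^\top\nabla^2\bar G(tu)\,v$. The second difference
$$n_s(x)=s^{-2}\big(G(x+sv)+G(x-sv)-2G(x)\big)$$
is nonnegative, and
$$M(t)=\lim_{s\to0}\int e^{t\langle u,x\rangle}\,n_s(x)\,\varphi(x)\,dx.$$
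By Hölder's inequality, $M$ is therefore log-convex.

We have $M(0)=\tau$. By (4), $M(\pm\ell)\le\Lambda e^{\ell^2/2}\le\tau e^{\ell^2}$. So for $0\le t\le1/\ell$,
$$M(\pm t)\le M(0)^{1-t/\ell}M(\pm\ell)^{t/\ell}\le\tau e^{\ell t}\le e\tau .$$
It follows that $M(t)\ge M(0)^2/M(-t)\ge\tau/e$. Since $e^{-1}e^{-t^2/2}\ge1/4$, both bounds follow. ∎

**Lemma 12.** *Let $F,G:\mathbb R^d\to\mathbb R$ be convex and $\Lambda$-Lipschitz, with $|F-G|\le1$. Suppose $G$ is $\tau$-balanced with $\tau\le1$, and let $\ell>0$ satisfy*
$$\ell^2\ge\max\{2\log(\Lambda/\tau),\ 8\log(12d/\tau)\}.$$
*If $\mathbb E|F(Z)-G(Z)|\le\tau/(32\ell^2)$, then $\inf F\ge\inf G-3\tau d$.*

*Proof.* Note that $\ell>4$. Fix $z\in\mathbb R^d$, and rotate coordinates so that $z=Re_1$ with $R\ge0$. Put
$$t=\min\{R,1/\ell\},\qquad y=te_1,\qquad r=R-t.$$
By convexity, $F(z)\ge F(y+Z)+\langle\nabla F(y+Z),re_1-Z\rangle$ almost surely. Taking expectations and using (4), we get $F(z)\ge\mathcal T[F]$, where $\mathcal T$ is the linear functional
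$$\mathcal T[F]=\bar F(y)+r\,\partial_1\bar F(y)-\operatorname{tr}\nabla^2\bar F(y)=\mathbb E\big[F(y+Z)\,(rZ_1+d+1-|Z|^2)\big].$$

*The forecast.* If $r>0$ then $t=1/\ell$. In that case $\nabla\bar G(0)=0$ and Lemma 11 give $\partial_1\bar G(y)\ge\tau/(4\ell)$. So in all cases
$$\mathcal T[G]\ge\inf G+\frac{r\tau}{4\ell}-e\tau d.\tag{6}$$

*The difference.* Let $h=F-G$ and $\mathcal E=\{\max_i|Z_i|\le\ell\}$. On $\mathcal E$ we have $\varphi(Z)/\varphi(y+Z)=e^{tZ_1+t^2/2}\le4$. Hence
$$\mathbb E\big[|h(y+Z)|\,\mathbf 1_{\mathcal E}\big]\le4\,\mathbb E|h(Z)|\le\frac\tau{8\ell^2}.$$
On $\mathcal E$ we also have $|Z_1|\le\ell$ and $\big|d+1-|Z|^2\big|\le d\ell^2$. So $\mathcal E$ contributes at most $r\tau/(8\ell)+\tau d/8$ to $|\mathcal T[h]|$.

For the complement, $e^{\ell^2/8}$ is at least both $\ell$ and $12d/\tau$. Therefore
$$\Pr(\mathcal E^c)^{1/2}\le\sqrt{2d}\,e^{-\ell^2/4}\le\frac\tau{8\ell\sqrt d}.$$
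We have $|h|\le1$, $\mathbb EZ_1^2=1$ and $\mathbb E(d+1-|Z|^2)^2=2d+1$. By Cauchy–Schwarz, $\mathcal E^c$ also contributes at most $r\tau/(8\ell)+\tau d/8$.

Thus $|\mathcal T[h]|\le r\tau/(4\ell)+\tau d/4$. Combining with (6), the terms in $r$ cancel, and
$$F(z)\ge\inf G-(e+\tfrac14)\tau d\ge\inf G-3\tau d.\qquad∎$$

*Proof of Lemma 1.* Set
$$m=\inf g,\qquad\tau=\frac\Delta{4d}\le\frac14,\qquad\theta=\frac\tau4,\qquad\mathcal K_1=(1-\theta)\mathcal K,\qquad\mathcal K_2=(1-2\theta)\mathcal K .$$
Since $\mathbb B\subseteq\mathcal K$, we have $\mathcal K_2+\theta\mathbb B\subseteq\mathcal K_1$ and $\mathcal K_1+\theta\mathbb B\subseteq\mathcal K$.

*Extension.* For $f\in\mathcal C$ and $x\in\mathbb R^d$, define
$$\tilde f(x)=\inf_{y\in\mathcal K}\Big\{f(y)+\frac{|x-y|}\theta\Big\},\qquad F(x)=\tilde f(x)+\tau^{-10}\operatorname{dist}(x,\mathcal K_2).$$
Define $\tilde g$ and $G$ from $g$ in the same way. The functions $F,G$ are nonnegative, convex and $2\tau^{-10}$-Lipschitz, and $|F-G|\le1$.

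At a point of $\mathcal K_1$, every subgradient of $f$ has norm at most $1/\theta$, because $f$ takes values in $[0,1]$ on the ball of radius $\theta$ around that point. Hence $\tilde f=f$ on $\mathcal K_1$, and likewise $\tilde g=g$ there. In particular, $F-G=f-g$ on $\mathcal K_1$.

For $y\in\mathcal K$ we have $F((1-2\theta)y)=f((1-2\theta)y)\le f(y)+2\theta$, and the same holds for $G$. Since $2\theta\le\Delta/8$,
$$\inf F\le\inf f+\Delta/8,\qquad m\le\inf G\le m+\Delta/8.\tag{7}$$

*The distribution.* Apply Lemma 10 to $G$ and $\tau$, and let $X=\mu+WZ$. Then $\mathbb EG(X)\le G(0)+\tau d\le5/4$, so $\mathbb E\operatorname{dist}(X,\mathcal K_2)\le\frac54\tau^{10}$. By Markov's inequality,
$$\Pr(X\notin\mathcal K_1)\le5\tau^9.$$
Let $\rho$ be the law of the point that equals $X$ when $X\in\mathcal K_1$, and equals the origin otherwise. It depends only on $g$ and $\Delta$. By (7) and Lemma 10,
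$$\int g\,d\rho\le\mathbb EG(X)+5\tau^9\le m+\Delta/8+\Delta/4+5\tau^9\le m+\Delta .$$

*Detection.* We have $\mathbb E|X|\le d+\frac54\tau^{10}$, so (5) gives $\|W\|\le2d\le1/(2\tau)$. Hence $F(\mu+W\cdot)$ and $G(\mu+W\cdot)$ are $\Lambda$-Lipschitz with $\Lambda=\tau^{-11}$. Also $12d/\tau\le\tau^{-3}$. So $\ell^2=24\log(1/\tau)$ meets the condition of Lemma 12.

Suppose $\inf f\le m-\Delta$. By (7), $\inf F\le\inf G-7\Delta/8<\inf G-3\tau d$. Lemma 12 then gives $\mathbb E|F(X)-G(X)|>\tau/(32\ell^2)$. For $\tau\le1/4$ we have $5\tau^9\le\tau/(64\ell^2)$. Therefore
$$\int|f-g|\,d\rho\ge\frac\tau{32\ell^2}-5\tau^9\ge\frac\tau{64\ell^2}=\frac\Delta{6144\,d\log(4d/\Delta)}.\qquad∎$$

### A.2 Proof of Lemma 3

Give $\mathcal C^\circ$ the topology of pointwise convergence. It is a closed subset of $[1/T,1-1/T]^{\mathcal K}$, and hence compact. For a probability vector $\nu$ on $[N]$ and functions $f_1,\dots,f_N\in\mathcal C^\circ$, write $\xi=(\nu,f_1,\dots,f_N)$ and
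$$\Psi(\omega;\xi)=\sum_j\nu_j\Psi(\omega;f_j,j).$$
The set of such $\xi$ is compact. For each move $\omega$, the map $\xi\mapsto\Psi(\omega;\xi)$ is continuous, since it involves finitely many function values.

*Each $\xi$ has a good response.* Let $g=\sum_jq(j)f_j\in\mathcal C^\circ$. For $x\in\mathcal K$, let $\omega_x$ be the move that plays $x$ and applies Bayes' rule:
$$U^1(j)=\frac{q(j)f_j(x)}{g(x)},\qquad U^0(j)=\frac{q(j)(1-f_j(x))}{1-g(x)}.$$
With all functions evaluated at $x$, the bracket multiplying $\gamma$ in $\Psi(\omega_x;f_j,j)$ equals
$$\sqrt{f_jg}+\sqrt{(1-f_j)(1-g)}-1\le-\tfrac12\big(\sqrt{f_j}-\sqrt g\big)^2 .$$
Let $p$ be given by Proposition 2 for $g$. Since $f_j(z_j)\ge\inf f_j$, we get $\int\Psi(\omega_x;f_j,j)\,dp(x)<0$ for every $j$. Hence $\Psi(\omega_x;\xi)<0$ for some $x$.

*One mixture works for all $\xi$.* By compactness, there is a finite set $\Omega$ of moves that contains such a response for every $\xi$. So the compact set
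$$V=\big\{(\Psi(\omega;\xi))_{\omega\in\Omega}:\xi\big\}\subset\mathbb R^\Omega$$
is disjoint from the nonnegative orthant.

The set $V$ is also convex. Indeed, $\Psi(\omega;f,j)$ is affine in $f$. So the mixture of the vectors of $\xi$ and $\xi'$ with weights $\alpha$ and $1-\alpha$ is realized by
$$\nu''=\alpha\nu+(1-\alpha)\nu',\qquad f_j''=\frac{\alpha\nu_jf_j+(1-\alpha)\nu_j'f_j'}{\nu_j''},$$
with $f_j''$ arbitrary when $\nu_j''=0$.

Separating $V$ from the orthant gives a probability vector $P$ on $\Omega$ with $\langle P,v\rangle\le0$ for all $v\in V$. Taking $\nu$ to be a point mass proves the lemma. ∎

### A.3 Proof of Proposition 4

We use Ville's inequality: a nonnegative supermartingale starting at $1$ ever exceeds $1/\delta$ with probability at most $\delta$. We also use the fact that a random variable $\chi\in[0,1]$ with mean $a$ satisfies
$$\mathbb Ee^{\kappa\chi}\le\exp\big((e^\kappa-1)a\big)\qquad\text{for all real }\kappa.\tag{8}$$

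Let $\mathbb E_t$ condition on the past and on the adversary's choices for round $t$. Write $z'_{t,j}$ for the rounded recommendations, and set
$$a_t=\mathbb E_tf_t^\circ(x_t),\qquad r_t(j)=(1-\epsilon)a_t-f_t^\circ(z'_{t,j}).$$
The bit $b_t$ has conditional mean $f_t^\circ(x_t)$. Lemma 3 with $f=f_t^\circ$ therefore says
$$\mathbb E_t\sqrt{q_t(j)/q_{t+1}(j)}\le1-r_t(j)/\gamma\le e^{-r_t(j)/\gamma}.$$
Hence
$$M_t=\sum_jq_1(j)\sqrt{\frac{q_1(j)}{q_{t+1}(j)}}\,\exp\Big(\frac1\gamma\sum_{s\le t}r_s(j)\Big)$$
is a nonnegative supermartingale with $M_0=1$. Since $q_{t+1}(j)\le1$, with probability at least $1-\delta/2$ we have, for all $t$ and $j$,
$$(1-\epsilon)\sum_{s\le t}a_s\le\sum_{s\le t}f_s^\circ(z'_{s,j})+\gamma\Big(\frac32\log\frac1{q_1(j)}+\log\frac2\delta\Big).$$

Next apply (8) with $\kappa=\epsilon(1-\epsilon)$, for which $e^\kappa-1\le\epsilon$. By Ville's inequality, with probability at least $1-\delta/2$ we have, for all $t$,
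$$(1-\epsilon)\sum_{s\le t}f_s^\circ(x_s)\le\sum_{s\le t}a_s+\frac{\log(2/\delta)}\epsilon .$$
Combine the two displays, using $(1-\epsilon)^2\ge1-2\epsilon$ and $\gamma\ge1/\epsilon$. Replacing $f_s^\circ$ by $f_s$ on both sides costs at most $2$. Undoing the rounding costs at most $1$, by (2). ∎

### A.4 Proof of Theorem 5

For the first part, run Algorithm 1 with parameter $\epsilon/2$, one constant expert for each point of $\mathcal N$, and the uniform prior. The claim follows from Proposition 4, inequality (2) and $\log|\mathcal N|=O(d\iota)$.

The second part follows from the first, applied at confidence $\delta/(3T)$, and the doubling argument below. This change of confidence increases $A$ by only a constant factor.

**Lemma 13.** *Fix a class of comparators, either points or experts, and let $A\ge\log(3T/\delta)$. Suppose that for every $\epsilon\in[1/T,1/2]$ some algorithm satisfies (1) for this class with probability at least $1-\delta/(3T)$. Then a single algorithm satisfies $L-L^\star=O(\sqrt{AL^\star}+A)$ with probability at least $1-\delta$.*

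*Proof.* In phase $k=1,2,\dots$, run a fresh copy of the algorithm with $\epsilon_k=2^{-k}$. End the phase as soon as its observations $y_t$ sum to at least $4^kA$. Phase $k\ge2$ starts only if $4^{k-1}\le T$, so $\epsilon_k\ge1/T$ throughout.

Let $L_k$ and $Y_k$ be the sums of $f_t(x_t)$ and $y_t$ over phase $k$. Condition on the history at the start of the phase. By (8) with $\kappa=\pm1$ and Ville's inequality, each of
$$L_k\le2Y_k+2A,\qquad Y_k\le2L_k+A$$
fails with probability at most $\delta/(3T)$. There are at most $T$ phases. So with probability at least $1-\delta$, these two inequalities and (1) hold in every phase.

On this event $Y_k\le4^kA+1$, and hence $L_k\le3\cdot4^kA$. The regret in phase $k$ against any comparator is then at most
$$\epsilon_kL_k+A/\epsilon_k\le4\cdot2^kA.$$
If $k_0$ is the last phase, the total regret is at most $8\cdot2^{k_0}A$.

If $k_0\ge2$, phase $k_0-1$ was completed, so $4^{k_0-1}A\le2L+A$. This gives $4^{k_0}\le32L/(3A)$. In all cases,
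$$L-L^\star\le27\sqrt{AL}+16A .$$
By the AM–GM inequality, $L\le2L^\star+O(A)$. Substituting this into the last display proves the claim. ∎

## B Utility Maximization

Suppose now that the learner receives concave utilities $u_t:\mathcal K\to[0,1]$. Applying Theorem 5 to $1-u_t$ would measure the slack relative to $T-\sum_tu_t$, so a separate argument is needed.

**Proposition 14.** *For each $\epsilon\in[1/(2T),1/4]$, some algorithm satisfies, with probability at least $1-\delta$,*
$$(1+3\epsilon)\sum_tu_t(x_t)\ge\sup_{z\in\mathcal K}\sum_tu_t(z)-O\left(\frac{d^2\iota^3(d\iota+\log(1/\delta))}\epsilon\right).$$

*Proof.* We first prove the analogue of Proposition 2. Let $v$ be a concave forecast with values in $[1/T,1-1/T]$, and let $M=\sup v$. Let $J=O(\iota)$ be the least integer with $2^{-J}\le\epsilon M/4$. For $k=1,\dots,J$, put
$$\Delta_k=2^{-k},\qquad\Delta_k'=\min\{\Delta_k,M\},\qquad w_k=\frac{\epsilon M}{16J\Delta_k'}\le\frac1{2J}.$$
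Let $\rho_k$ be given by Lemma 1 for $(1-v,\Delta_k)$. Since $v\ge0$, we have $\int v\,d\rho_k\ge M-\Delta_k'$. Let $p$ give weight $w_k$ to $\rho_k$, and put the remaining mass on a point where $v\ge(1-\epsilon/16)M$. Then $\int v\,dp\ge(1-\epsilon/8)M$.

Let $u$ be concave with values in $[1/T,1-1/T]$. Write $D=\int(\sqrt u-\sqrt v)^2dp$ and $a=\sup u-M<1$. From $v\le(1+\epsilon/2)u+(1+2/\epsilon)(\sqrt u-\sqrt v)^2$ we obtain
$$\sup u-(1+\epsilon)\int u\,dp<a-\frac{\epsilon M}4+\frac{3D}\epsilon .$$

If $a>\epsilon M/4$, choose $k$ with $\Delta_k\le a<2\Delta_k$. Take $\beta$ as in Proposition 2, and let $D_k=\int(\sqrt u-\sqrt v)^2d\rho_k$. Lemma 1 and Cauchy–Schwarz give $\Delta_k/\beta\le D_k+2\sqrt{MD_k}$. Hence
$$D_k\ge\min\Big\{\frac{\Delta_k}{2\beta},\frac{\Delta_k^2}{16M\beta^2}\Big\}\ge\frac{\Delta_k\Delta_k'}{16M\beta^2}.$$
So $D\ge w_kD_k\ge\epsilon\Delta_k/(256J\beta^2)$, which gives $a\le512J\beta^2D/\epsilon$. In both cases,
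$$\sup u-(1+\epsilon)\int u\,dp<\frac\gamma2D .$$

Now replace the first two terms of $\Psi$ by $u(z_j)-(1+\epsilon)u(x)$, and $f$ by $u$ elsewhere. The proof of Lemma 3 and the supermartingale of Appendix A.3 apply unchanged, with $a_t=\mathbb E_tu_t^\circ(x_t)$ and $r_t(j)=u_t^\circ(z'_{t,j})-(1+\epsilon)a_t$.

For the concentration step, use (8) with $\kappa=-\epsilon$. With probability at least $1-\delta/2$, it gives
$$(1-\epsilon)\sum_ta_t\le\sum_tu_t^\circ(x_t)+\frac{\log(2/\delta)}\epsilon.$$
To conclude, use $(1+\epsilon)/(1-\epsilon)\le1+3\epsilon$, the uniform prior on $\mathcal N$, and (2) applied to $1-u_t$. ∎
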